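\documentclass[12pt]{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\avg}[1]{\langle#1\rangle}

\title{Shortest spherical $2$-design curves\\ and improved bounds for higher strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
King and Mixon gave a spectral lower bound on the length of a $t$-design curve in $S^d$.
For $t=2$, their bound is sharp when $d$ is odd.
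We find the sharp bound for every even $d$: the shortest $2$-design curve exists, is unique, and is a symmetric closed geodesic of a conformal metric on the sphere.
In $S^2$, this proves their conjecture that a particular tennis ball curve is shortest.
We also improve the spectral bound for every odd $t\geq3$ and $d\geq2$, improve its constant as $t\to\infty$ by a factor exponential in $d$, and determine all $(t,d)$ for which it is attained.
\end{abstract}

\section{Introduction}

A sensor moving at constant speed reports averages along its path, and one would like these to agree with averages over the surrounding space.
Ehler and Gr\"ochenig~\cite{EG23} formalized this for the unit sphere $S^d\subseteq\bR^{d+1}$ with its uniform probability measure $\sigma$.
A closed rectifiable curve $\gamma$ in $S^d$ of length $L(\gamma)>0$ is a \emph{$t$-design curve} if
\[
\frac{1}{L(\gamma)}\int_\gamma f\,ds=\int_{S^d}f\,d\sigma
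\]
for every polynomial $f$ of degree at most $t$.
We are interested in how short such a curve can be.
Unless stated otherwise, curves are parameterized over $\bR/2\pi\bZ$ with constant speed $c=L(\gamma)/2\pi$.
We write $\avg{f}$ for the mean of a function on $\bR/2\pi\bZ$, and $\|f\|^2:=\avg{|f|^2}$.

\subsection{Previous work}

\subsubsection{Spherical $t$-designs}

Delsarte, Goethals, and Seidel~\cite{DGS} showed that a finite $t$-design in $S^d$ has at least $N_{t,d}$ points, where
\[
N_{2m,d}:=\binom{d+m}{d}+\binom{d+m-1}{d},
\qquad
N_{2m+1,d}:=2\binom{d+m}{d}.
\]
Yudin~\cite{Yudin} improved this for large $t$ using a compactly supported test function, and Bondarenko, Radchenko, and Viazovska~\cite{BRV} proved that the order $t^d$ is attained.

\subsubsection{Spherical $t$-design curves}

For curves, the optimal order of length is $t^{d-1}$.
The lower bound and the construction for $d=2$ appear in~\cite{EG23}, the construction for $d=3$ is due to Lindblad~\cite{Lindblad}, and Ehler~\cite{EhlerM} recently treated all $d$.
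An explicit constant in the lower bound was given in~\cite{EG26}.
To our knowledge, the best available lower bound is the following; see the comparison in~\cite[Section~2]{EKL}.

\begin{thm}[King and Mixon, Theorem~4 in~\cite{KM}]
\label{thm.KM}
A $t$-design curve in $S^d$ satisfies $L(\gamma)\geq2\pi\sqrt{A_{t,d}/B_{t,d}}$.
Here, $A_{t,d}$ is the sum of the $N_{t,d}$ smallest eigenvalues $0,1,1,4,4,\ldots$ of the circle, and
\[
\frac{B_{2m,d}}{N_{2m,d}}:=\frac{m(d+m)}{d+2},
\qquad
\frac{B_{2m+1,d}}{N_{2m+1,d}}:=\frac{m(d+m+1)}{d+2}+\frac12.
\]
\end{thm}

Equality is attained when $t=1$, and when $t=2$ and $d$ is odd.
For $t=2$ and $d$ even, King and Mixon proposed an ansatz, used it to estimate the infimal length to within $O(1/d)$, and derived a candidate in $S^2$ of length $9.743299\ldots$.
For comparison, Theorem~\ref{thm.KM} gives $8.885\ldots$ in this case.
On tori, lower bounds appear in~\cite{Kunis}, and sharp ones in~\cite{EhlerT}.

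\subsubsection{Related techniques}

Our proofs build on the trace argument of~\cite{KM}.
Maps whose coordinates are eigenfunctions of an adapted operator are familiar from the theory of extremal eigenvalues; see~\cite{Petrides} and its references.
Sliding a polygon along a curve until some quantity changes sign is a standard device in inscribed polygon problems~\cite{Matschke}.
We also use an inequality of Exner, Harrell, and Loss~\cite{EHL} and the related manipulation of phases in~\cite{DELL}.

\subsection{Overview and roadmap}

We address the main problem of~\cite{KM}:

\begin{prob}
\label{prob.main}
Determine the least length of a $t$-design curve in $S^d$, as well as the curves of that length.
\end{prob}

Our main result (Theorem~\ref{thm.main} in Section~\ref{sec.sharp}) solves this problem for $t=2$ and every even $d$, so the shortest length of a $2$-design curve is now identified in all dimensions.
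The minimizer is specified by an ordinary differential equation.
In $S^2$, it is the candidate of King and Mixon, which proves Conjecture~14 in~\cite{KM}.
For even $d\geq4$, it does not satisfy their ansatz, which answers their Problem~16.
Section~\ref{sec.key} proves the key estimate, without computer assistance, and gives an expansion of the minimum length as $d\to\infty$.

Section~\ref{sec.general} concerns higher strength.
There we improve Theorem~\ref{thm.KM} for odd $t$ (Theorem~\ref{thm.odd}) and for large $t$ (Theorem~\ref{thm.large}), and we list the pairs $(t,d)$ for which it is attained (Corollary~\ref{cor.equality}).
We do not solve Problem~\ref{prob.main} for $t\geq3$; Section~\ref{sec.disc} discusses what remains.

\section{A sharp lower bound for $t=2$, $d$ even}
\label{sec.sharp}

In this section and the next, we put
\[
d=2k,\qquad K:=k+1,\qquad n:=d+1=2K-1,\qquad h:=\pi/K.
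\]
Let $V_j$ denote the space of $H^1$ functions with $f(\theta+h)=e^{ijh}f(\theta)$, i.e., with Fourier support in $j+2K\bZ$.
Identify $\bR^n$ with $\bC^k\times\bR$, put $w_1=\cdots=w_k:=2/n$ and $w_K:=1/n$, and write curves in the form
\[
\gamma=\big(\sqrt{w_1}\,z_1,\ldots,\sqrt{w_K}\,z_K\big),
\qquad z_K\text{ real}.
\]

\begin{defn}
A smooth curve $\gamma$ in $S^d$ with constant speed $c$ is \emph{critical} if the following hold:
\begin{itemize}
\item[(C1)] $z_j\in V_j$ and $\|z_j\|=1$ for every $j$.
\item[(C2)] For $j\leq k$, the function $z_j$ has no zeros, and its argument changes by $jh$ over $[0,h]$. Also, $z_K(0)=0$ and $z_K>0$ on $(0,h)$.
\item[(C3)] There are $a_1,\ldots,a_K\in\bR$ such that $q:=\sum_jw_ja_j|z_j|^2$ is positive and
\begin{equation}
\label{eq.EL}
(qz_j')'+3c^2qz_j=2c^2a_jz_j\qquad\text{for every }j.
\end{equation}
\end{itemize}
\end{defn}

Condition (C3) says that $\gamma$ is a geodesic for the weighted length $\int q\,ds$, where $q(x)=\sum_ja_j|x_j|^2$.
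We always scale the $a_j$ so that $\avg{q}=\sum_jw_ja_j=1$.
By comparing Fourier supports, (C1) implies that a constant-speed curve is a $2$-design curve, as in~\cite[Lemma~7]{KM}.

\begin{thm}
\label{thm.main}
For every even $d\geq2$, there is a critical curve in $S^d$.
If $\gamma$ is critical, then every $2$-design curve $\tilde\gamma$ in $S^d$ satisfies
\[
L(\tilde\gamma)\geq L(\gamma),
\]
with equality only if $\tilde\gamma$ coincides with $\gamma$ up to isometry and reparameterization.
\end{thm}

Here is the idea.
The proof of Theorem~\ref{thm.KM} bounds the trace of $-d^2/d\theta^2$ over the coordinate functions of a curve.
We replace this operator with
\[
\cL f:=-(qf')'-3c^2qf,
\qquad
Q(f):=\avg{q\,(|f'|^2-3c^2|f|^2)},
\]
for which the $z_j$ are eigenfunctions with eigenvalues $\lambda_j:=-2c^2a_j$.
This alone cannot give a sharp bound, since $z_K$ need not be the lower of the two eigenfunctions with $2K$ zeros.
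However, the trace does not depend on where the competing curve starts.
A determinant changes sign as the starting point moves, and at a zero of this determinant, one coordinate of the competitor is forced to have energy at least $\lambda_K$.
It remains to control the $h$-periodic functions, and this is the role of the following estimate, which we prove in Section~\ref{sec.key}.

\begin{lemma}
\label{lem.key}
For any critical curve and any nonzero real $f\in V_0$ with $\avg{f}=0$, it holds that $Q(f)>\lambda_K\|f\|^2$.
\end{lemma}

We first record some notation and two facts.
For a curve that satisfies (C1) and has speed at most $c$, put
\[
E:=2\sum_{j=1}^kj^2+K^2=\frac{K(2K^2+1)}{3},
\qquad
\Delta:=nc^2-E,
\qquad
\Delta_j:=\|z_j'\|^2-j^2.
\]
Since $A_{2,d}/B_{2,d}=E/n$, the number $\Delta$ measures the excess over Theorem~\ref{thm.KM}.
Every frequency in $V_j$ has modulus at least $j$, and so
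\begin{equation}
\label{eq.budget}
\Delta_j\geq0,\qquad 2\sum_{j\leq k}\Delta_j+\Delta_K\leq\Delta.
\end{equation}
The following facts concern a critical curve.
Let $W$ denote the real span of $\operatorname{Re}z_j$ and $\operatorname{Im}z_j$ for $j\leq k$.

\medskip
\noindent
\textbf{Fact~1.}
We have $\lambda_1<\cdots<\lambda_K$.
The real eigenfunctions of $\cL$ with eigenvalue at most $\lambda_k$ are spanned by $W$ and a ground state that lies in $V_0$.
In particular, $z_j$ minimizes $Q$ over the unit sphere of $V_j$ for each $j\leq k$.

To see this, recall Sturm's theorem~\cite[Chapter~8, Theorem~3.1]{CL}: the periodic eigenvalues satisfy $\Lambda_0<\Lambda_1\leq\Lambda_2<\Lambda_3\leq\Lambda_4<\cdots$, the ground state has no zeros, and real eigenfunctions for $\Lambda_{2j-1}$ and $\Lambda_{2j}$ have exactly $2j$ zeros.
The ground state lies in $V_0$ since $q$ is $h$-periodic.
By~\eqref{eq.EL}, the flux $q\operatorname{Im}(\bar z_jz_j')$ is constant.
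Thus, for $j\leq k$, the argument of $z_j$ increases strictly, by $2\pi j$ in total.
The real and imaginary parts of $z_j$ then have $2j$ zeros each, so $\Lambda_{2j-1}=\Lambda_{2j}=\lambda_j$.
Finally, $z_K$ has $2K$ zeros.

\medskip
\noindent
\textbf{Fact~2.}
If $f$ vanishes on $h\bZ$, then $Q(f)\geq\lambda_K\|f\|^2$, with equality only if $f$ is a multiple of $z_K$ on each interval $[\ell h,(\ell+1)h]$.

Indeed, $z_K$ is a Dirichlet eigenfunction of one sign on each such interval, so it is the first one.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\textbf{Step I: Existence.}
Among Lipschitz maps into $S^d$ that satisfy (C1), we minimize the maximum speed $c$.
To see that this class is nonempty, take
\begin{equation}
\label{eq.trial}
g_j:=\cos\alpha_j\,e^{ij\theta}+\sin\alpha_j\,e^{i(j-2K)\theta}\quad(j\leq k),
\qquad
g_K:=\sqrt2\sin K\theta,
\end{equation}
with $\alpha_k=\pi/12$ and all other $\alpha_j=0$.
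(For $k=1$, this belongs to the family of tennis ball curves in~\cite{EG23}.)
The resulting curve lies in $S^d$, and $n$ times its squared speed is $E+(4-2\sqrt3)K+\cos2K\theta$.
By Arzel\`a--Ascoli, a minimizer exists, and it has $\Delta\leq K+1$.

Fix $j\leq k$.
If $z_j$ has a zero, then it has zeros spaced $h$ apart, and so $\|z_j'\|\geq K$.
Otherwise, write $z_j=r_je^{i\varphi_j}$, where $\varphi_j$ changes by $j'h$ over $[0,h]$ for some $j'\in j+2K\bZ$.
If $j'\neq j$, then $|j'|\geq K$, and comparing with $r_je^{i\varphi_jK/j'}\in V_K$ again gives $\|z_j'\|\geq K$.
But $\|z_j'\|\geq K$ implies $\Delta\geq2(K^2-k^2)>K+1$ by~\eqref{eq.budget}.
Hence $z_j$ satisfies (C2).
Next, $z_K$ is real and antiperiodic, so we may translate to get $z_K(0)=0$.
Replacing $z_K$ with $|z_K|$ on $[0,h]$ and extending antiperiodically, we may also assume $z_K\geq0$ on $[0,h]$.

Let $R$ be the isometry that multiplies the $j$th coordinate by $e^{ijh}$.
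In the variable $s=c\theta$, our minimizer solves a time-optimal control problem on $[0,ch]$: the state $x\in S^d$ moves by $\dot x=v-(v\cdot x)x$ with $|v|\leq1$, subject to $x(ch)=Rx(0)$ and $\int(|x_j|^2-w_j)\,ds=0$ for $j\leq k$.
We apply the Pontryagin maximum principle~\cite[Chapter~12]{AS}, collecting the multipliers of the cost and of the integral constraints into one quadratic form $q(x)=x^\top Ax=\sum_ja_j|x_j|^2$.
It gives $A$ and an absolutely continuous tangent field $P$, not both zero, such that $P(ch)=RP(0)$, the adjoint equation for the Hamiltonian $P\cdot\dot x-q(x)$ holds, and the optimal control maximizes this Hamiltonian with value $0$.
Explicitly,
\[
|P|=q,\qquad P=q\dot x,\qquad \dot P=2Ax-3qx
\]
almost everywhere.
Thus $q\geq0$, the speed equals $c$ where $q>0$, and~\eqref{eq.EL} holds on the whole circle.
Also $q\not\equiv0$, since otherwise $P=0$ and $A\gamma=0$, which forces $A=0$.

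Suppose $q$ vanishes somewhere.
Then the constant flux $qr_1^2\varphi_1'$ is zero.
Since $\varphi_1$ is not constant, the set $\{q=0\}$ has positive measure.
Almost everywhere on this set, we have $\dot P=0$, and so $a_1=0$.
Testing~\eqref{eq.EL} for $j=1$ against $e^{-i\varphi_1}$ and using $q\varphi_1'=0$ then gives $\avg{qr_1}=0$, a contradiction.
Hence $q>0$.
It follows that $\gamma$ is smooth with constant speed, and $z_K>0$ on $(0,h)$ by uniqueness for the linear equation~\eqref{eq.EL}.
That is, $\gamma$ is critical.

\medskip
\noindent
\textbf{Step II: The lower bound.}
Now let $\gamma$ be any critical curve, and let $\tilde\gamma$ be a $2$-design curve with speed $\tilde c$.
The coordinates of $\sqrt n\,\tilde\gamma$ form an orthonormal basis for a space $U$ of mean-zero functions, and
\begin{equation}
\label{eq.trace}
\operatorname{tr}_UQ=n\avg{q\,(\tilde c^2-3c^2)}=n(\tilde c^2-3c^2).
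\end{equation}
Taking $\tilde\gamma=\gamma$ shows that $2\sum_{j\leq k}\lambda_j+\lambda_K=-2nc^2$.

Let $F(\tau)$ be the determinant of the $2K\times2K$ matrix with rows $(\tilde\gamma(\tau+\ell h),1)$ for $0\leq\ell<2K$.
A cycle of even length is an odd permutation, so $F(\tau+h)=-F(\tau)$.
Thus $F$ has a zero, and after translating the parameter of $\tilde\gamma$, we have $F(0)=0$.
This means that some unit vector $u\in U$ is constant on $h\bZ$.
Let $u_0\in V_0$ be the average of the translates of $u$ by $h\bZ$.
Then $u_0$ has mean zero, $u-u_0$ vanishes on $h\bZ$, and the two are orthogonal both in $L^2$ and with respect to $Q$.
Lemma~\ref{lem.key} and Fact~2 give
\begin{equation}
\label{eq.top}
Q(u)\geq\lambda_K.
\end{equation}

Next, every nonzero real $f$ that is orthogonal to $W$ and to the constants satisfies $Q(f)>\lambda_k\|f\|^2$.
Indeed, Lemma~\ref{lem.key} treats its component in $V_0$, and Fact~1 treats the rest.
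Put $Q_k:=Q-\lambda_k\|\cdot\|^2$, and let $f_1,\ldots,f_{2k}$ be an orthonormal basis for $U\cap u^\perp$.
Since $W$ is invariant under $\cL$ and $Q_k\leq0$ on $W$, Bessel's inequality gives
\begin{equation}
\label{eq.bottom}
\sum_{i=1}^{2k}Q_k(f_i)\geq\sum_{i=1}^{2k}Q_k(\operatorname{proj}_Wf_i)\geq\operatorname{tr}_WQ_k=2\sum_{j=1}^k(\lambda_j-\lambda_k).
\end{equation}
Adding~\eqref{eq.top} and~\eqref{eq.bottom} yields $\operatorname{tr}_UQ\geq-2nc^2$, and so $\tilde c\geq c$ by~\eqref{eq.trace}.

\medskip
\noindent
\textbf{Step III: Equality.}
Suppose $\tilde c=c$.
Equality in~\eqref{eq.bottom} gives $U\cap u^\perp=W$.
Equality in~\eqref{eq.top} gives $u=\epsilon_\ell|z_K|$ on $[\ell h,(\ell+1)h]$ for some real $\epsilon_\ell$ with $\sum_\ell\epsilon_\ell=0$.
For $j\leq k$, orthogonality to $z_j$ reads
\[
\bigg(\sum_{\ell=0}^{2K-1}\epsilon_\ell e^{ij\ell h}\bigg)\int_0^hz_Kz_j\,d\theta=0.
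\]
The integral is nonzero, since $z_j([0,h])$ lies in a sector of angle $jh<\pi$.
Hence the discrete Fourier transform of $(\epsilon_\ell)$ is supported at frequency $K$, i.e., $u=\pm z_K$.
The coordinates of $\sqrt n\,\tilde\gamma$ and $\sqrt n\,\gamma$ are therefore orthonormal bases for the same space, and so the curves differ by an orthogonal matrix.
\end{proof}

\begin{ex}
Take $d=2$.
Subsection~4.2 of~\cite{KM} constructs a curve whose height $\zeta$ oscillates between $\pm a$ as a function of longitude.
It is a geodesic for the weight $8+\lambda(\zeta^2-\frac13)$, with $(a,\lambda)$ chosen so that the height climbs from $0$ to $a$ in longitude $\frac\pi4$ and the mean of $\zeta^2$ is $\frac13$.
Whenever the weight is positive along the curve, these conditions give (C1)--(C3).
Conversely, Case~II in the proof of Lemma~\ref{lem.key} shows that a critical curve has this form.
Thus, such a solution $(a,\lambda)$ exists, and any such solution describes the unique shortest $2$-design curve in $S^2$.
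This proves Conjecture~14 in~\cite{KM}.
The numerical values reported there are $a\approx0.8456$, $\lambda\approx-10.224$, and $L\approx9.743299$; our proof does not use them.
\end{ex}

\begin{ex}
The ansatz in~\cite[Lemma~7]{KM} consists of $2$-design curves of the form $(x_1e^{i\theta},\ldots,x_ke^{ik\theta},z)$ with $x_j\in V_0$ and $z\in V_K$ real, not necessarily with constant speed.
No such curve is shortest when $k\geq2$.
Otherwise, its constant-speed parameterization would be a minimizer in Step~I, hence critical after a translation and a change of signs in $z_K$, and it would satisfy $\varphi_j'=j\varphi_1'$.
Since each flux $qr_j^2\varphi_j'$ is constant and $\|r_j\|=1$, we get $r_1=\cdots=r_k=:r$.
The radial part of~\eqref{eq.EL} is
\[
-(qr')'/r+q(\varphi_j')^2-3c^2q=\lambda_j.
\]
Subtracting the cases $j=1,2$ shows that $q(\varphi_1')^2$ is constant, and hence so is $qr^4$.
But $z_K^2=n-2kr^2$, so $q$ is an affine function of $r^2$.
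Then $r$ and $z_K^2$ are constant, which contradicts (C2).
\end{ex}

\section{The key estimate}
\label{sec.key}

To prove Lemma~\ref{lem.key}, we show that $q$ does not oscillate too much and then apply a weighted Wirtinger inequality.
We begin with the latter.

\begin{lemma}
\label{lem.wirtinger}
Let $r>0$ be smooth and $h$-periodic, with $\|r\|=1$ and $\eta:=\|r'\|/2K\leq\frac14$.
Put $\nu:=\sqrt{1-4\eta^2}-\eta$.
Then
\begin{itemize}
\item[(a)] $\avg{r^2\cos2K\theta}\leq\sqrt2\,\eta$,
\item[(b)] $\min r\geq\sqrt{1-\eta^2}-\pi\eta/\sqrt3$, and
\item[(c)] $\|rf'\|\geq2K\nu\|rf\|$ for every real $f\in V_0$ with $\avg{f}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that the period is $2\pi$ and $\eta=\|r'\|$.
Cauchy--Schwarz gives $\avg{r^2\cos\theta}\leq2\sum_{\ell\geq0}|\hat r_\ell\hat r_{\ell+1}|\leq\sqrt2\,\eta$ and $\sum_{\ell\neq0}|\hat r_\ell|\leq\pi\eta/\sqrt3$.
Since $\hat r_0\geq\sqrt{1-\eta^2}$, this proves (a) and (b).

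For (c), put $J:=\avg{r^{-2}}$.
If $\varphi'=1/(2Jr^2)$, then $re^{i\varphi}$ is $2\pi$-antiperiodic, and so $\eta^2+\frac1{4J}\geq\frac14$.
That is, $J^{-1}\geq1-4\eta^2$, which is the inequality of~\cite{EHL}.
Let $\omega^2$ be the least nonzero periodic eigenvalue of $-(r^2g')'=\omega^2r^2g$.
The Pr\"ufer angle $\vartheta$ of a real eigenfunction, defined by $\tan\vartheta=\omega g/g'$, gains $2\pi$ per period and satisfies $\vartheta'=\omega+(r'/r)\sin2\vartheta$.
Hence $\omega\geq1-\eta\sqrt J$.
Finally, $rf$ is orthogonal to $1/r$, and the angle between $r$ and $1/r$ has cosine $J^{-1/2}$.
Thus
\[
\|rf'\|\geq\omega\min_{\alpha\in\bR}\|rf-\alpha r\|\geq\omega J^{-1/2}\|rf\|\geq(J^{-1/2}-\eta)\|rf\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Put $\kappa:=3c^2/K^2=3(E+\Delta)/(nK^2)$, and note that $\kappa>1$.

\medskip
\noindent
\textbf{Bounding the excess.}
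Put $M:=3c^2+K^2$ and $\hat q:=\avg{q\cos2K\theta}$.
The functions in~\eqref{eq.trial} satisfy
\begin{align}
Q(g_j)&=j^2-3c^2+4K(K-j)\sin^2\alpha_j-\big(M-(K-j)^2\big)\hat q\sin2\alpha_j,\label{eq.Qj}\\
Q(g_K)&=K^2-3c^2+M\hat q,\label{eq.QK}
\end{align}
and Facts~1 and~2 give $2\sum_{j\leq k}Q(g_j)+Q(g_K)\geq-2nc^2$.
Let $H_k:=\sum_{j\leq k}1/j$, and choose $\alpha_j\in[0,\frac\pi4]$ by
\[
\sin2\alpha_j=\frac{s}{K-j},
\qquad
s:=\frac{1}{2H_k-kK/M}.
\]
This is possible since $kK/M<\frac12$, and it makes the terms with $\hat q$ cancel.
By convexity of $x\mapsto1-\sqrt{1-x}$, what remains is
\begin{equation}
\label{eq.excess}
\Delta\leq4K\sum_{j\leq k}(K-j)(1-\cos2\alpha_j)\leq4KH_k\big(1-\sqrt{1-s^2}\big).
\end{equation}
For $K=2$, we have $M=10+\Delta$, so either $\Delta<1$ or $s\leq0.55$.
For $K=3$, we have $M\geq20.4$, so $s\leq0.37$.
For $K\geq4$, we have $H_k\geq\frac{11}{6}$ and $s\leq(2H_k-\frac12)^{-1}$, so $s\leq\frac6{19}$ and $H_ks^2\leq\frac{66}{361}$.
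Substituting into~\eqref{eq.excess} gives
\begin{equation}
\label{eq.table}
\begin{array}{c|ccc}
&K=2&K=3&K\geq4\\\hline
\Delta\leq&1.32&1.28&0.376K\\
\kappa\in&[1.5,\,1.83]&[\frac{19}{15},\,1.352]&[1,\,1.22]
\end{array}
\end{equation}

\medskip
\noindent
\textbf{Bounding the oscillation.}
By Fact~1, we have $a_1>\cdots>a_K$.
Put $b:=1-a_K>0$ and $p_j:=w_j(a_j-a_K)/b$ for $j\leq k$.
These weights are positive, decreasing, and sum to $1$, so $p_j\leq1/j$.
Writing $z_j=r_je^{i\varphi_j}$, we have
\[
q=1-b+br^2,\qquad r^2:=\sum_{j\leq k}p_jr_j^2,\qquad\|r\|=1.
\]
Since $r_je^{i\varphi_jK/j}\in V_K$, it holds that $\|r_j'\|^2+(K/j)^2\|r_j\varphi_j'\|^2\geq K^2$, which rearranges to
\begin{equation}
\label{eq.rj}
\frac{\|r_j'\|^2}{4K^2}\leq\frac{\Delta_j}{4(K^2-j^2)}.
\end{equation}
By Cauchy--Schwarz, $(r')^2\leq\sum_jp_j(r_j')^2$.
Together with~\eqref{eq.budget}, this shows that $\eta:=\|r'\|/2K$ satisfies
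\begin{equation}
\label{eq.eta}
\eta^2\leq\frac\Delta8\max_{j\leq k}\frac{p_j}{K^2-j^2}\leq\frac{\Delta}{8(K^2-1)}.
\end{equation}
In particular, $\eta\leq\frac14$.
Now fix $f$ as in the lemma and put $g:=f'/2K$, so that $\|g\|\geq\|f\|$ by Wirtinger's inequality.
Since $\lambda_K=2c^2(b-1)$, we must prove that the following is positive:
\[
T:=\frac{Q(f)-\lambda_K\|f\|^2}{K^2}
=b\big(4\|rg\|^2-\kappa\|rf\|^2\big)+(1-b)\Big(4\|g\|^2-\frac\kappa3\|f\|^2\Big).
\]

\medskip
\noindent
\textbf{Case I:} $K\geq3$.
By~\eqref{eq.table} and~\eqref{eq.eta}, we have $\eta^2\leq0.02$, and so $4\nu^2>\kappa$.
If $b\leq1$, then $T>0$ by Lemma~\ref{lem.wirtinger}(c).
Thus, we may assume $b>1$.

First, we sharpen~\eqref{eq.eta}.
Taking $\alpha_j=0$ in~\eqref{eq.Qj} gives $a_j\geq\frac32-\frac{j^2}{2c^2}$ for $j\leq k$.
Inserting these bounds for $2\leq j\leq k$ into $2\sum_{j\leq k}a_j=n-1+b$ and using $E\leq nc^2$, we obtain
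\[
2a_1\leq b+\frac72-\frac{3}{2\kappa}\leq b+3.
\]
Hence $nbp_1=2(a_1-1+b)\leq4b$, and so $p_1/(K^2-1)\leq1/(kn)$.
For $2\leq j\leq k$, we have $j(K^2-j^2)\geq kn$, since this holds at both endpoints and the left-hand side is concave.
It follows that $\eta^2\leq\Delta/(8kn)$.

Next, we bound $b$.
We have $\lambda_K\leq Q(g_K)$ by Fact~2, and $\hat q\leq\sqrt2\,b\eta$ by Lemma~\ref{lem.wirtinger}(a).
Then~\eqref{eq.QK} gives
\[
b\leq\frac{3-\kappa}{2\kappa-3\sqrt2\,\eta\,(1+\kappa)},
\]
where the denominator is positive and the right-hand side is decreasing in $\kappa$.
Finally, Lemma~\ref{lem.wirtinger}(c) gives
\[
T\geq\big(4-b(4-\Theta)\big)\|g\|^2,
\qquad
\Theta:=\Big(4-\frac{\kappa}{\nu^2}\Big)\min r^2.
\]
Using~\eqref{eq.table} and Lemma~\ref{lem.wirtinger}(b), these estimates evaluate to
\[
\begin{array}{c|cccccc}
&\eta\leq&b\leq&\nu\geq&\min r\geq&\Theta\geq&b(4-\Theta)\leq\\\hline
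K=3&0.127&1.33&0.840&0.761&1.20&3.73\\
K\geq4&0.095&1.68&0.886&0.823&1.65&3.95
\end{array}
\]
In both rows, $T>0$.

\medskip
\noindent
\textbf{Case II:} $K=2$.
Let $\zeta:=z_2/\sqrt3$ denote the height of the curve, and put $u:=\zeta^2$.
Then $r^2=\frac32(1-u)\leq\frac32$.
Since $\eta^2\leq0.055$, Lemma~\ref{lem.wirtinger} gives $4\nu^2\geq1.68$ and $\rho:=\min r^2\geq0.29$.
If $b\leq0.93$, then
\[
T\geq\big({-0.93}\cdot0.15\cdot\tfrac32+0.07\cdot3.39\big)\|f\|^2>0.
\]
Thus, it suffices to rule out $b>0.93$.

Let $\varphi=\varphi_1$ denote longitude, and let dots denote derivatives in arclength.
The flux $C:=q(1-u)\dot\varphi$ is constant, and so
\[
\dot\zeta^2=G(u):=1-u-\frac{C^2}{q^2},
\qquad
q=1-b+\tfrac32b(1-u).
\]
The function $G$ is concave with negative derivative on $[0,u_0]$, where $u_0:=\max u$ and $G(u_0)=0$.
Hence, over $[0,h]$, the height climbs from $0$ to $\sqrt{u_0}$ and returns symmetrically, and the climb takes longitude $h/2=\pi/4$.
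Writing $\zeta=\sqrt{u_0}\sin\chi$, we find that $\dot\chi^2=G(u)/(u_0-u)$, which is increasing in $u$ by concavity.
Chebyshev's integral inequality then gives $\frac13=\avg{u}\leq u_0/2$.
That is, $\rho=\frac32(1-u_0)\leq\frac12$.

Now put $X:=(1-u)/(1-u_0)\geq1$, so that
\[
\frac{q}{\min q}=1+\beta(X-1),\qquad\beta:=\frac{b\rho}{1-b+b\rho}.
\]
Along the climb, define $\psi\in[0,\frac\pi2]$ by $\frac{u}{1-u}=\frac{u_0}{1-u_0}\sin^2\psi$.
Since $C^2=(1-u_0)\min q^2$, the equations above become
\[
\Big(\frac{d\psi}{d\varphi}\Big)^2=\frac{X(1+\beta(X-1))^2-1}{X-1}=1+2\beta X+\beta^2X(X-1).
\]
Suppose $b>0.93$.
Then $\beta\geq\beta_0:=93\rho/(7+93\rho)$, and since $1+\beta_0^2X^2\geq2\beta_0X$, the right-hand side is at least $\beta_0(4-\beta_0)X$.
Averaged over $\psi\in[0,\frac\pi2]$, the function $d\varphi/d\psi$ has mean $\frac12$, while $1/X$ has mean $1-u_0/2$.
Cauchy--Schwarz therefore gives
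\[
\beta_0(4-\beta_0)\leq4-2u_0=2+\tfrac43\rho.
\]
The left-hand side is concave in $\rho$.
It exceeds $2.54$ at $\rho=0.29$ and $2.72$ at $\rho=\frac12$, whereas the right-hand side is less than $2.39$ and $2.67$, respectively.
Thus the inequality fails for every $\rho\in[0.29,\frac12]$, a contradiction.
\end{proof}

The same estimates determine the size of the gap in Theorem~\ref{thm.KM}.

\begin{cor}
\label{cor.asymp}
As $d\to\infty$ through even integers, the shortest $2$-design curve in $S^d$ has length
\[
\frac{\pi}{\sqrt3}\bigg(d+\frac52+\frac{11}{8d}+\frac{3+o(1)}{2d\log d}\bigg).
\]
\end{cor}

For comparison, \cite[Theorem~10]{KM} confines the coefficient of $1/d$ to $[1.44,5.86]$; its value is $11\pi/(8\sqrt3)\approx2.494$.

\begin{proof}
By~\eqref{eq.excess}, we have $\Delta\leq(1+o(1))K/(2\log K)$.
Since $\Delta_K\leq\Delta=o(K^2)$, expanding $z_K$ in a sine series on $[0,h]$ shows that $\|z_K-g_K\|\to0$.
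Now use $2\sum_{j\leq k}r_j^2+z_K^2=n$, followed by Lemma~\ref{lem.wirtinger}(a), \eqref{eq.rj}, and~\eqref{eq.budget}:
\[
\frac12-o(1)=2\sum_{j\leq k}\avg{r_j^2\cos2K\theta}
\leq\sum_{j\leq k}\sqrt{\frac{2\Delta_j}{K^2-j^2}}
\leq\bigg(\Delta\sum_{j\leq k}\frac1{K^2-j^2}\bigg)^{1/2}.
\]
The last sum is asymptotic to $(\log K)/(2K)$, so $\Delta\sim K/(2\log K)$.
The result follows from
\[
L^2=\frac{4\pi^2(E+\Delta)}{n}=\frac{\pi^2}{3}\bigg(d^2+5d+9+\frac{3+12\Delta}{d+1}\bigg).\qedhere
\]
\end{proof}

\section{General lower bounds}
\label{sec.general}

We now allow arbitrary $d\geq2$ and improve Theorem~\ref{thm.KM} in two other regimes.

\subsection{Odd strength}

\begin{thm}
\label{thm.odd}
For odd $t$, every $t$-design curve in $S^d$ has length at least
\[
2\pi\sqrt{\frac{A_{t,d}-N_{t,d}/4}{B_{t,d}-N_{t,d}/4}}
=2\pi\sqrt{\frac{(d+2)(N_{t,d}^2-1)}{3\,(t^2+(2t-1)d+1)}}.
\]
For $t\geq3$ and $d\geq2$, this is strictly larger than the bound in Theorem~\ref{thm.KM}.
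\end{thm}

On the torus, Ehler~\cite{EhlerT} treats odd $t$ using half-integer frequencies.
On the sphere, spinors play this role.

\begin{proof}
Write $t=2m+1$ and $N=N_{t,d}$.
Let $u_1,\ldots,u_{N/2}$ be the pullbacks through $\gamma$ of an $L^2(\sigma)$-orthonormal basis for the homogeneous polynomials of degree $m$.
As in the proof of~\cite[Theorem~4]{KM}, the design property and the addition formula give
\[
\avg{u_iu_j}=\delta_{ij},\qquad\avg{u_iu_j\gamma}=0,\qquad
\sum_i\|u_i'\|^2=\frac N2\cdot\frac{m(d+m+1)}{d+2}\,c^2.
\]
Select Hermitian $D\times D$ matrices $E_1,\ldots,E_{d+1}$ with $E_\alpha E_\beta+E_\beta E_\alpha=2\delta_{\alpha\beta}I$, and put $\Gamma:=\sum_\alpha\gamma_\alpha E_\alpha$.
Then $\Gamma^2=I$, $(\Gamma')^2=c^2I$, and $\Gamma\Gamma'=-\Gamma'\Gamma$ is skew-Hermitian.
With $e_1,\ldots,e_D$ the standard basis of $\bC^D$, the $ND$ functions $u_ie_\beta$ and $u_i\Gamma e_\beta$ are orthonormal.
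The operator $\nabla:=\frac{d}{d\theta}+\frac12\Gamma\Gamma'$ commutes with $\Gamma$, and $\|\nabla(u_ie_\beta)\|^2=\|u_i'\|^2+c^2/4$.
Thus, our orthonormal system has total energy
\[
NDc^2\bigg(\frac{m(d+m+1)}{d+2}+\frac14\bigg)=Dc^2\Big(B_{t,d}-\frac N4\Big).
\]
Since the monodromy of $\nabla$ is unitary, the spectrum of $i\nabla$ consists of $D$ cosets of $\bZ$ in $\bR$, with multiplicity.
Any $\ell$ distinct members of a coset have sum of squares at least $(\ell^3-\ell)/12$.
By convexity, the $ND$ smallest eigenvalues of $\nabla^*\nabla$ sum to at least $D(N^3-N)/12$, and Ky Fan's inequality bounds the total energy below by this sum.
The bound follows, since $A_{t,d}=(N^3+2N)/12$.

For $m\geq1$ and $d\geq2$, we have $B_{t,d}/N\leq(m+1)(m+2)/4\leq N/4<A_{t,d}/N$.
Thus $A_{t,d}>B_{t,d}$, and the improvement is strict.
\end{proof}

The following answers the question in~\cite[Problem~13]{KM} of when equality is achieved.

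\begin{cor}
\label{cor.equality}
For $d\geq2$, some curve attains equality in Theorem~\ref{thm.KM} if and only if $t=1$, or $t=2$ and $d$ is odd.
\end{cor}

\begin{proof}
These cases are attained by~\cite{KM}, and Theorem~\ref{thm.odd} excludes odd $t\geq3$.
Suppose equality holds for $t=2m$, and put $N=N_{t,d}$.
Then the water-filling argument in~\cite{KM} is tight, so the pullbacks of the polynomials of degree at most $m$ form a space spanned by $N$ lowest eigenfunctions of the circle.
By the addition formula, the squares of an orthonormal basis sum to a constant.
This forces $N$ to be odd, which excludes $t=2$ with $d$ even.
It follows that the space is translation invariant.
Its reproducing kernel is a nonconstant polynomial in $\gamma(\theta)\cdot\gamma(\theta')$, so by continuity, this inner product depends only on $\theta-\theta'$.
Hence $\gamma(\theta)=e^{\theta S}\gamma(0)$ for some skew-symmetric $S$, and $(|Sx|^2-c^2)^2$ vanishes along $\gamma$.
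If $t\geq4$, then this polynomial vanishes on all of $S^d$.
But then $S^2=-c^2I$ and $\gamma$ is a great circle, which is not a $2$-design curve.
\end{proof}

\subsection{Large strength}

\begin{thm}
\label{thm.large}
Suppose the smallest positive zero $y_0$ of ${}_2F_1(\frac{1-t}2,\frac{t+d+2}2;\frac{d+1}2;y)$ exists and is at most $\frac12$.
Then every $t$-design curve in $S^d$ has length at least $2\pi y_0^{-(d-1)/2}$.
In particular, for fixed $d\geq2$ and $t\to\infty$, the length is at least
\[
\big(2\pi-o(1)\big)\,(t/j)^{d-1},
\]
where $j$ is the first positive zero of the Bessel function $J_{(d-1)/2}$.
\end{thm}

For $d=2,3,4$, the coefficient of $t^{d-1}$ is $2$, $0.427\ldots$, and $0.069\ldots$.
Theorem~\ref{thm.KM} gives the coefficient $\frac{\pi}{2^{d-2}d!}\sqrt{(d+2)/3}$, which equals $1.813\ldots$, $0.337\ldots$, and $0.046\ldots$.
Since $j\sim d/2$, the ratio of the two coefficients is $(4/e)^{d+o(d)}$.
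The proof adapts Yudin's construction~\cite{Yudin}, with a tube around a great circle in place of a cap around a point.

\begin{proof}
Let $\mu$ be the uniform probability measure on the great circle $\{y=0\}$, where $y:=x_3^2+\cdots+x_{d+1}^2$.
The tube $\{y<y_0\}$ has measure $y_0^{(d-1)/2}$.
On functions of $y$, the spherical Laplacian acts as $4y(1-y)\partial_y^2+(2(d-1)-2(d+1)y)\partial_y$.
Put $\lambda^{(\ell)}:=\ell(\ell+d-1)$.
Then $F(y):={}_2F_1(-\frac{t+1}2,\frac{t+d}2;\frac{d-1}2;y)$ solves $(\Delta_{S^d}+\lambda^{(t+1)})F=0$ in the tube, and $F'$ is a negative multiple of the function in the statement.
Thus $G:=(F-F(y_0))1_{\{y<y_0\}}$ is nonnegative and $C^1$, and
\begin{equation}
\label{eq.tube}
(\Delta_{S^d}+\lambda^{(t+1)})G=C\,1_{\{y<y_0\}}
\end{equation}
for a constant $C$, which is positive by integration.

For a function $\Phi$ on $[-1,1]$, write $(\Phi*\mu)(x):=\int\Phi(x\cdot x')\,d\mu(x')$, and let $\hat\Phi(\ell)$ be the scalar by which convolution with $\Phi$ acts on spherical harmonics of degree $\ell$.
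For $0<v<1$, define $\Psi_v(\xi):=2\xi/\sqrt{\xi^2-1+v}$ when $\xi>\sqrt{1-v}$, and $\Psi_v(\xi):=0$ otherwise.
Direct integration gives $\Psi_v*\mu=1_{\{y<v\}}$.
Put
\[
\Psi:=\Psi_{y_0},\qquad\Phi:=-\int_0^{y_0}F'(v)\Psi_v\,dv,
\]
so that $\Phi*\mu=G$.
As zonal functions, both are nonnegative and supported in a cap of radius at most $\pi/4$, with $\Phi$ bounded and $\Psi$ integrable.
The measure $\mu$ has a nonzero component in every even degree $\ell$, as one sees by integrating $\operatorname{Re}(x_1+ix_3)^\ell$.
Hence~\eqref{eq.tube} shows that the zonal distribution $(\Delta_{S^d}+\lambda^{(t+1)})\Phi-C\Psi$ is odd.
Since it is supported in an open hemisphere, it vanishes.
Therefore, the continuous zonal function $f:=\Phi*\Psi$ is nonnegative, vanishes at angles beyond $\pi/2$, and satisfies
\[
\hat f(\ell)=C^{-1}(\lambda^{(t+1)}-\lambda^{(\ell)})\hat\Phi(\ell)^2\leq0\qquad\text{for every }\ell>t.
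\]
Let $\mu_\gamma$ be the normalized arclength measure of a $t$-design curve of length $L$.
Expanding in spherical harmonics (with Abel summation) gives
\[
\iint f(x\cdot x')\,d\mu_\gamma\,d\mu_\gamma\leq\hat f(0)=\hat\Phi(0)\hat\Psi(0)=\hat\Phi(0)\,y_0^{(d-1)/2}.
\]
On the other hand, fix $x$ on the curve.
Since $\avg{\gamma}=0$, some point of the curve is at distance at least $\pi/2$ from $x$.
Along each of the two arcs from $x$ to this point, the distance from $x$ is $1$-Lipschitz in arclength and takes every value in $[0,\frac\pi2]$.
As $f\geq0$, it follows that
\[
\int f(x\cdot x')\,d\mu_\gamma(x')\geq\frac2L\int_0^{\pi/2}f(\cos s)\,ds
=\frac{2\pi}{L}\int_{S^d}(\Phi*\mu)(\Psi*\mu)\,d\sigma=\frac{2\pi}L\hat\Phi(0).
\]
Comparing these estimates gives the bound.
Finally, at $y=s^2/t^2$, the function in the statement converges locally uniformly to a multiple of $s^{-(d-1)/2}J_{(d-1)/2}(s)$, and so $t^2y_0\to j^2$.
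\end{proof}

\section{Discussion}
\label{sec.disc}

With $t=2$ settled, the next case of Problem~\ref{prob.main} is $t=3$.
Conjecture~17 in~\cite{KM} predicts that the shortest $3$-design curve in $S^{n-1}$ has length $2\pi\sqrt{(n^2-1)/3}$ for even $n$.
Theorem~\ref{thm.odd} gives $2\pi\sqrt{(4n^2-1)/15}$, which raises the proven fraction of the conjectured length from $\sqrt{2/3}$ to $\sqrt{4/5}$ as $n\to\infty$.
We were unable to prove the conjecture.

\begin{prob}
Can the term $c^2/4$ in the proof of Theorem~\ref{thm.odd} be replaced with $1/4$ when $t=3$?
This would give exactly the conjectured length.
\end{prob}

For large $t$, the coefficient $2$ in $S^2$ is natural, since circles of latitude spaced $2\pi/t$ apart have total length asymptotic to $2t$.
However, it is not clear that they can be joined into one design curve at negligible cost.

\begin{prob}
Do there exist $t$-design curves in $S^2$ of length $(2+o(1))t$?
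\end{prob}

Finally, a critical curve meets a regular simplex in the points $\gamma(\theta+h\bZ)$ precisely when $|z_j(\theta)|=1$ for every $j$.
In $S^2$, such a $\theta$ exists by the intermediate value theorem, confirming a numerical observation in~\cite{KM}.

\begin{prob}
For even $d\geq4$, does the shortest $2$-design curve contain the vertices of a regular simplex?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AS}
A.~A.~Agrachev, Yu.~L.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{BRV}
A.~Bondarenko, D.~Radchenko, M.~Viazovska, Optimal asymptotic bounds for spherical designs, Ann.\ of Math.\ 178 (2013) 443--452.

\bibitem{CL}
E.~A.~Coddington, N.~Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw--Hill, 1955.

\bibitem{DGS}
P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel, Spherical codes and designs, Geom.\ Dedicata 6 (1977) 363--388.

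\bibitem{DELL}
J.~Dolbeault, M.~J.~Esteban, A.~Laptev, M.~Loss, Magnetic rings, arXiv:1801.03810.

\bibitem{EhlerM}
M.~Ehler, Optimal asymptotic bounds for design curves on manifolds, arXiv:2611.01895.

\bibitem{EhlerT}
M.~Ehler, Optimal bounds for design curves on the torus, arXiv:2611.03362.

\bibitem{EG23}
M.~Ehler, K.~Gr\"ochenig, $t$-design curves and mobile sampling on the sphere, arXiv:2306.13152.

\bibitem{EG26}
M.~Ehler, K.~Gr\"ochenig, Quantitative constraints for stable sampling on the sphere, arXiv:2601.04119.

\bibitem{EKL}
M.~Ehler, C.~Karner, P.~R.~L\'opez-G\'omez, Asymptotically optimal $t$-design curves on $\operatorname{Gr}_{2,4}$ and $\operatorname{SO}(3)$, arXiv:2611.34992.

\bibitem{EHL}
P.~Exner, E.~M.~Harrell, M.~Loss, Optimal eigenvalues for some Laplacians and Schr\"odinger operators depending on curvature, Oper.\ Theory Adv.\ Appl.\ 108 (1999) 47--58.

\bibitem{KM}
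E.~J.~King, D.~G.~Mixon, Short spherical $t$-design curves, arXiv:2607.15386.

\bibitem{Kunis}
S.~Kunis, Positive quadrature and mobile sampling of multivariate trigonometric polynomials, arXiv:2608.11915.

\bibitem{Lindblad}
A.~Lindblad, Asymptotically optimal $t$-design curves on $S^3$, arXiv:2408.04044.

\bibitem{Matschke}
B.~Matschke, A survey on the square peg problem, Notices Amer.\ Math.\ Soc.\ 61 (2014) 346--352.

\bibitem{Petrides}
R.~Petrides, Regularity estimates on harmonic eigenmaps with arbitrary number of coordinates, arXiv:2508.10448.

\bibitem{Yudin}
V.~A.~Yudin, Lower bounds for spherical designs, Izv.\ Math.\ 61 (1997) 673--683.

\end{thebibliography}

\end{document}
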